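\documentclass[a4paper,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\loopt}{{\scriptstyle\mathrm{LOOP}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Res}{\operatorname*{Res}}

\title{Geometric Nontermination Arguments\\ from Convex Recurrence Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Geometric nontermination arguments are known to be complete for loops over the reals
that are given by one conjunction of non-strict linear inequalities.
We prove a completeness theorem for loops with several paths and with strict inequalities.
If a loop with $n$ variables can be kept inside a convex set
by a continuous choice of successors,
then one of its paths has a geometric nontermination argument of size at most $n$
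(in a homogeneous form if there are strict inequalities).
The convex set need not be closed, bounded, or polyhedral.
It can be replaced by any semilinear set
on which the choice of successors has a nonzero Lefschetz number.
Both conditions are also necessary.
As a consequence, it is decidable whether a loop with a continuous piecewise affine update
has a convex recurrence set, although termination of these loops is undecidable.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

To show that a program can run forever,
an analysis has to produce a finite reason for the existence of an infinite execution.
One such reason is a \emph{recurrence set}~\cite{GHMRX08},
a set of states that the program never has to leave.
Another is a \emph{geometric nontermination argument (GNTA)}~\cite{LH18},
which describes one execution as a sum of geometric series.
Every GNTA yields a convex recurrence set.
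This paper is about the converse.

Leike and Heizmann~\cite{LH18} proved that a nonterminating loop with $n$ variables,
a closed polyhedral guard, and an affine update
has a GNTA of size at most $n$,
provided that the eigenvalues of the update are real and nonnegative.
Karimov, Ouaknine, and Worrell~\cite{KOW26} recently obtained witnesses of this kind
for every nonterminating loop whose transition relation is a closed polyhedron.
Thus neither determinism nor the condition on the eigenvalues is needed.
Two restrictions remain: no inequality is strict, and the loop body does not branch.
The second one matters because it makes the average of two executions an execution.

\begin{figure}[t]
\small
\begin{minipage}[t]{0.31\textwidth}
(a)
\begin{verbatim}
while (a >= 2):
  a := 2*a + b;
  b := 1 - 2*|b|;
\end{verbatim}
\end{minipage}
\begin{minipage}[t]{0.37\textwidth}
(b)
\begin{verbatim}
while (0 <= a <= 2):
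  if (a < 1): a := a+1;
  else:       a := a-1;
\end{verbatim}
\end{minipage}
\begin{minipage}[t]{0.28\textwidth}
(c)
\begin{verbatim}
while (|a| >= 1):
  a := -a;
\end{verbatim}
\end{minipage}
\caption{Three nonterminating loops with two paths each.
Only the first has a path that can be repeated forever.}
\label{fig:intro}
\end{figure}

The programs in Figure~\ref{fig:intro} show what can happen when the body branches.
Program~(a) has the convex recurrence set $a \geq 2 \land |b| \leq 1$, but no fixed point.
The variable $b$ follows the tent map,
so most executions in this set switch irregularly between the paths $b \geq 0$ and $b \leq 0$.
Still, there is an execution that never switches:
it has $b = 1/3$ and $a = 2 + \frac73 \sum_{i<t} 2^i$ at time $t$.

Program~(b) has the convex recurrence set $[0,2]$,
but each of its paths terminates on its own.
Here the update is discontinuous.
Program~(c) has a continuous update, and again each path terminates on its own.
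Here there is no convex recurrence set.

We show that these are the only two obstacles.
Whenever a continuous choice of successors keeps a loop inside a convex set,
a single path of the loop has an execution that is a sum of geometric series.
For a compact set this is Brouwer's fixed point theorem.
For other sets we follow each iteration by a \emph{compression} into a compact subset.
The compression imitates one backward step of a geometric execution:
the larger a component of the state is, the more it is scaled down.
Brouwer's theorem then gives a transition that is undone by the compression,
and we prove that every path containing such a transition has a geometric execution.

In Section~\ref{sec:gnta} we adapt GNTAs to strict inequalities and bound their size.
Section~\ref{sec:completeness} contains the completeness theorem
(Theorem~\ref{thm:completeness}),
which includes the completeness results of \cite{LH18} and \cite{KOW26}
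and does not use them.
Section~\ref{sec:consequences} draws consequences
for piecewise affine maps and for the synthesis of recurrence sets.


\section{Preliminaries}
\label{sec:preliminaries}

States are column vectors and linear forms are row vectors.
We write $|\cdot|$ for the maximum norm, $\vec e_i$ for the unit vectors,
and $\vec 1$ for their sum.
Inequalities between vectors or matrices are read entrywise.
The main symbols are collected in Appendix~\ref{app:notation}.

\subsection{Linear Loop Programs}

\begin{definition}[Linear Loop Program]
A \emph{path} is a set of pairs $(\vec x, \vec x') \in \R^n \times \R^n$
given by a finite system
$G\vec x + G'\vec x' + \vec g \geq \vec 0$
with real coefficients, in which some rows may be declared strict.
A \emph{linear loop program} $L$ is a finite list of paths,
and $\loopt$ denotes their union.
A path or program is \emph{closed} iff it has no strict rows.
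\end{definition}

We call $\vec x'$ a \emph{successor} of $\vec x$ iff $(\vec x, \vec x') \in \loopt$.
An \emph{execution} is an infinite sequence of states
in which each state is followed by a successor,
and $L$ is \emph{nonterminating} iff it has an execution.
We use the same words for a single path.
A set is \emph{semilinear} iff it is a finite Boolean combination of half-spaces.
Every semilinear relation is the relation $\loopt$ of some program.

\begin{definition}[Recurrence Set, Strategy]
A \emph{recurrence set} is a nonempty set $W \subseteq \R^n$
in which every state has a successor in $W$.
A \emph{strategy on $W$} is a map $f\colon W \to W$
with $(\vec x, f(\vec x)) \in \loopt$ for all $\vec x \in W$.
\end{definition}

The \emph{homogenization} of a path has the states $\vec z = (\vec x, h) \in \R^{n+1}$.
Its rows are $G\vec x + G'\vec x' + h\vec g \geq \vec 0$, with the same rows strict as before,
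together with $h' - h \geq 0$, $h - h' \geq 0$, and the strict row $h > 0$.
We collect the left-hand sides in the \emph{slack vector}
\[
\vec s(\vec z, \vec z') = A\vec z + B\vec z'.
\]
The executions of the homogenization are the positive multiples of the sequences
$(\vec x_t, 1)$, where $(\vec x_t)$ is an execution of the path.

\subsection{Geometric Sequences}
\label{ssec:geometric}

A sequence is \emph{geometric} iff it is a finite sum
$\sum_\lambda \vec v_\lambda(t) \lambda^t$
with distinct \emph{bases} $\lambda > 0$ and nonzero polynomial vectors $\vec v_\lambda$.
Its \emph{order} is $\sum_\lambda (1 + \deg \vec v_\lambda)$.
Passing to a tail preserves the bases and the order.
A nonzero scalar geometric sequence eventually has the sign of its dominant term.
In particular:
\begin{quote}
$(\ast)$ If a scalar geometric sequence has a nonnegative limit inferior,
then the sum of its terms with bases $\lambda \geq 1$ is eventually nonnegative.
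\end{quote}

\begin{lemma}[Triangular Growth]\label{lem:growth}
Let $U$ be upper triangular with diagonal $\lambda_1 \geq \ldots \geq \lambda_m > 0$,
and let $U_{i,i+1} > 0$ whenever $\lambda_i = \lambda_{i+1}$.
Let $d_i$ be the number of $l > i$ with $\lambda_l = \lambda_i$.
Then there is a vector $\vec\xi$ such that each $(U^t \vec\xi)_i$
is asymptotic to a positive multiple of $t^{d_i}\lambda_i^t$.
If $U \geq 0$ and all $U_{i,i+1}$ are positive, then $\vec\xi = \vec e_m$ is such a vector.
\end{lemma}
\begin{proof}
The orders of growth $t^{d_i}\lambda_i^t$ decrease strictly with $i$.
We use downward induction on $i$.
With $w_t := \sum_{l>i} U_{il} (U^t\vec\xi)_l$ we have
\[
(U^t \vec\xi)_i = \lambda_i^t \Big( \xi_i + \sum_{u<t} \lambda_i^{-u-1} w_u \Big).
\]
If $d_i > 0$, then $w_t$ is asymptotic to a positive multiple of $t^{d_i-1}\lambda_i^t$,
and the claim follows for every $\xi_i$.
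If $d_i = 0$, the series converges,
and we choose $\xi_i$ so that the bracket has a positive limit.
Under the additional hypothesis, $\xi_m = 1$ and $\xi_i = 0$ for $i < m$ achieve this.
\qed
\end{proof}

\subsection{Classical Theorems}

We use the following results.
\begin{description}
\item[Tucker~\cite{Tucker56}.]
For every matrix $H$ there are a column $\vec v$ and a row $p \geq 0$
with $H\vec v \geq \vec 0$, $pH = 0$, and $p_i + (H\vec v)_i > 0$ for all $i$.
Like linear programming duality, this follows from Farkas' lemma
and holds over every ordered field.
\item[Hoffman~\cite{Hoffman52}.]
For every real matrix $H$ there is a constant $\kappa$ such that
the distance from a point $\vec u$ to a nonempty set $\{\vec v \mid H\vec v \geq \vec b\}$
is at most $\kappa$ times the largest amount by which $\vec u$ violates one of its inequalities.
\item[P\'olya~\cite{Polya28}.]
A polynomial in $\tau$ that is positive on $[0,\infty)$ has nonnegative coefficients
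after multiplication by $(1+\tau)^e$, for all large $e$.
By a fractional linear change of the variable,
a polynomial that is positive on $(\theta', \theta]$ is, for all large $e$,
a nonnegative combination of the polynomials $(\tau-\theta')^{e-k}(\theta-\tau)^k$,
$0 \leq k \leq e$.
\item[Michael~\cite{Michael56}.]
Let $\Phi$ assign a nonempty closed convex subset of $\R^d$ to each point of a metric space.
Suppose that $u_k \to u$ and $\varphi \in \Phi(u)$
imply $\operatorname{dist}(\varphi, \Phi(u_k)) \to 0$.
Then $\Phi$ has a continuous selection.
\item[Brouwer and Lefschetz~\cite{Hatcher02}.]
For a continuous self-map $f$ of a space with finite-dimensional rational homology,
the \emph{Lefschetz number} is $\Lambda(f) := \sum_i (-1)^i \operatorname{tr} H_i(f;\mathbb{Q})$.
It is $1$ if the space is contractible.
If the space is a finite union of polytopes and $\Lambda(f) \neq 0$,
then $f$ has a fixed point.
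\end{description}
Semilinear sets have finite-dimensional homology;
this also follows from Lemma~\ref{lem:compression} below.


\section{Geometric Nontermination Arguments}
\label{sec:gnta}

The first definition is that of Leike and Heizmann~\cite{LH18}, for a program without a stem.
In both definitions we put $\vec y_0 := \vec 0$, and in the first one $\mu_0 := 0$.

\begin{definition}[Geometric Nontermination Argument]\label{def:gnta}
A \emph{GNTA of size $k$} for a closed path consists of
$\vec x, \vec y_1, \ldots, \vec y_k \in \R^n$ and
$\lambda_1, \ldots, \lambda_k$, $\mu_1, \ldots, \mu_{k-1} \geq 0$ such that
\begin{description}
\item[(point)] $G\vec x + G'(\vec x + \sum_i \vec y_i) + \vec g \geq \vec 0$,
\item[(ray)] $G\vec y_i + G'(\lambda_i\vec y_i + \mu_{i-1}\vec y_{i-1}) \geq \vec 0$
for $1 \leq i \leq k$.
\end{description}
\end{definition}Along the execution described by a GNTA no slack can decrease.
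This is too restrictive for a path such as $a > 0 \land a' = a/2$.
To cover strict rows we move to homogeneous coordinates.

\begin{definition}[Homogeneous GNTA]\label{def:hgnta}
A \emph{homogeneous GNTA of size $k$} for a path consists of
$\vec y_1, \ldots, \vec y_{k+1} \in \R^{n+1}$ and $\lambda_1, \ldots, \lambda_{k+1} > 0$ such that
\begin{description}
\item[(ray)] $\vec s(\vec y_i, \lambda_i\vec y_i + \vec y_{i-1}) \geq \vec 0$
for $1 \leq i \leq k+1$,
\item[(strict)] for $i = k+1$ this vector is positive in every strict row.
\end{description}
\end{definition}

\begin{proposition}[Soundness]\label{prop:soundness}
A path with a GNTA of either kind has a convex semilinear recurrence set.
If the GNTA is homogeneous and its vectors are linearly independent,
then there is an affine strategy on this set.
\end{proposition}
\begin{proof}
Let $Y$ have the columns $\vec y_i$.
Let $U$ be the bidiagonal matrix with the $\lambda_i$ on the diagonal
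and with the $\mu_i$, or ones in the homogeneous case, directly above it.
For a GNTA and $\vec\xi \geq \vec 0$, the state $\vec x + Y\vec\xi$
has the successor $\vec x + Y(\vec 1 + U\vec\xi)$.
For a homogeneous GNTA, let $\Xi := \{\vec\xi \geq \vec 0 \mid \xi_{k+1} > 0\}$.
For $\vec\xi \in \Xi$ we have $U\vec\xi \in \Xi$,
and $(Y\vec\xi, YU\vec\xi)$ satisfies the homogenization.
So $\{\vec x \mid (\vec x, 1) \in Y\Xi\}$ is a recurrence set.
If $Y$ is injective, then $\vec\xi$ is an affine function of $\vec x$.
\qed
\end{proof}

The next proposition reduces completeness to the existence of geometric executions.
For closed paths, a bound of this kind is due to
Karimov, Ouaknine, and Worrell~\cite[Thm.~3]{KOW26}.

\begin{proposition}[Size]\label{prop:size}
A path with a geometric execution has a homogeneous GNTA of size at most $n$
whose vectors are linearly independent.
If the path is closed, it also has a GNTA of size at most $n$.
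\end{proposition}
\begin{proof}
\emph{Part 1.}
Let $(\vec z_t)$ be a geometric execution of the homogenization.
Let $m$ be its order, and list its bases with multiplicity as
$\lambda_1 \geq \ldots \geq \lambda_m$.
Let $U \geq 0$ be any upper triangular matrix with this diagonal
and with all $U_{i,i+1}$ positive.
We find a matrix $Y$ such that $(YU^t\vec e_m)_t$ is a tail of $(\vec z_t)$ and
\begin{equation}\label{eq:S}
S := AY + BYU \geq 0, \qquad S\vec e_m \text{ is positive in every strict row.}
\end{equation}

By Lemma~\ref{lem:growth} the entries of $U^t\vec e_m$ have distinct orders of growth.
So they form a basis of the solutions of the recurrence
with characteristic roots $\lambda_1, \ldots, \lambda_m$,
and $\vec z_t = Y_0U^t\vec e_m$ for some $Y_0$.
The slack at time $t$ is $S_0U^t\vec e_m$, where $S_0 := AY_0 + BY_0U$.
Hence the first nonzero entry in each row of $S_0$ is positive,
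and the strict rows are nonzero.
Applied to the upper left $i \times i$ block of $U$,
Lemma~\ref{lem:growth} shows that $S_0U^t\vec e_i \geq \vec 0$ for large $t$.
Thus $Y := Y_0U^{t_0}$ works for large $t_0$.
The rank of $Y$ is the dimension of the span of the $\vec z_t$,
so it does not depend on $U$.

\smallskip\noindent\emph{Part 2.}
Now let $m$ be minimal among all geometric executions of the homogenization.
We show that $Y$ has rank $m$.
For this we take $U$ with all entries above the diagonal equal to $1$.
Suppose that $Y\vec c = \vec 0$, where the last nonzero entry of $\vec c$ is $c_j = 1$.
Then $m \geq 2$, because the row $h > 0$ forces $Y \neq 0$.

Let $E \subseteq \R^m$ be a linear hyperplane that does not contain $\vec c$.
Define $U'\colon E \to E$ by $U'\vec\xi := U\vec\xi + \kappa(\vec\xi)\vec c$,
with the unique scalar $\kappa(\vec\xi)$ that puts the result in $E$.
The pair $(Y\vec\xi, YU'\vec\xi)$ has the slack $S\vec\xi$.
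Suppose that $U'$ has only positive real eigenvalues
and an orbit whose $m$ entries are eventually positive.
By \eqref{eq:S}, the matrix $Y$ then maps a tail of this orbit
to a geometric execution of order less than $m$, a contradiction.
It remains to choose $E$.

If $j < m$, let $E$ be given by $\xi_j = M\xi_{j+1}$ with $M > 0$ large.
Then
\[
\kappa(\vec\xi) = \big(M(\lambda_{j+1} - \lambda_j) - 1\big)\xi_{j+1}
 + (M-1)\sum_{i>j+1}\xi_i .
\]
In the coordinates $(\xi_i)_{i \neq j}$, the map $U'$ is upper triangular
with diagonal $(\lambda_i)_{i \neq j}$.
The entries directly above the diagonal are $1$,
except for the entry that links $j-1$ to $j+1$.
If $\lambda_{j-1} = \lambda_{j+1}$, this entry is $M + 1 - c_{j-1} > 0$.
So Lemma~\ref{lem:growth} provides the orbit.

If $j = m$, let $E$ be given by $\xi_m = \delta\xi_{m-1}$ with $\delta > 0$ small.
Then $\kappa(\vec\xi) = O(\delta)\,\xi_{m-1}$.
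In the coordinates $\xi_1, \ldots, \xi_{m-1}$, the map $U'$ differs from the upper left block of $U$
only in the last column, and only by $O(\delta)$.
So it is upper triangular with positive entries on and above the diagonal,
and every positive vector has a positive orbit.

Thus $Y$ has rank $m$, and $m \leq n+1$.
For the bidiagonal $U$ with ones above the diagonal,
\eqref{eq:S} is Definition~\ref{def:hgnta}.

\smallskip\noindent\emph{Part 3.}
Let the path be closed.
Scale the execution of Part~2 so that $h = 1$,
and delete all terms with bases less than $1$.
By $(\ast)$ a tail of the result is again an execution.
It has some order $k+1 \leq n+1$, and $\lambda_{k+1} = 1$.
Apply Part~1 with the bidiagonal $U$.
The last entries of $YU^t\vec e_{k+1}$ and of $U^t\vec e_{k+1}$ are both constantly $1$,
so the first $k$ columns of $Y$ have the form $(\vec u_i, 0)$.
Write $YU^t\vec e_{k+1} = (\vec x_t, 1)$.
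If $k = 0$, then $\vec x_0$ is a fixed point, which is a GNTA of size $0$.
Otherwise $(U - I)\vec e_{k+1} = \vec e_k$ gives
$\vec x_{k+1} - \vec x_k = \sum_{i \leq k} w_i\vec u_i$,
where $w_i := (U^k\vec e_k)_i > 0$.
Put $\vec x := \vec x_k$, $\vec y_i := w_i\vec u_i$, and $\mu_{i-1} := w_i/w_{i-1}$.
Then (point) holds because $\vec x_{k+1}$ is a successor of $\vec x_k$,
and (ray) follows from \eqref{eq:S}.
\qed
\end{proof}


\section{Completeness}
\label{sec:completeness}

\begin{theorem}[Completeness]\label{thm:completeness}
Let $L$ be a linear loop program with $n$ variables
that satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $L$ has a continuous strategy on a nonempty convex set.
\item[(ii)] $L$ has a continuous strategy with nonzero Lefschetz number on a semilinear set.
\item[(iii)] $L$ is closed, the successors of each state form a convex set,
and $L$ has a convex recurrence set.
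\item[(iv)] $\loopt$ is convex and $L$ is nonterminating.
\end{enumerate}
Then some path of $L$ has a homogeneous GNTA of size at most $n$.
If $L$ is closed, this path also has a GNTA of size at most $n$.

Conversely, if some path of $L$ has a GNTA of either kind and of any size,
then $L$ has an affine strategy on a nonempty convex semilinear set.
In particular, (i) and (ii) are equivalent, and both are necessary.
\end{theorem}

We first study a single homogenized path
(Sections~\ref{ssec:dependencies} and~\ref{ssec:truncations}).
In Section~\ref{ssec:compression} we combine the paths,
and in Section~\ref{ssec:fixed-points} we prove the theorem.

\subsection{Solutions and Dependencies}
\label{ssec:dependencies}

Fix a homogenized path and define $H(\tau) := \tau A + B$.
The parameter $\tau$ is the inverse of a base:
the sequence $\tau^{-t}\vec v$ has the slack $\tau^{-t-1}H(\tau)\vec v$.
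Let $I$ be a set of rows, and let $H_I$ consist of these rows of $H$.
A \emph{solution on $I$} is a geometric sequence
whose slack is eventually nonnegative in all rows of $I$.
It is \emph{positive on} a set of rows iff its slack is eventually positive there.
A \emph{dependency on $I$} is a row vector $p(\tau)$ of polynomials
that vanishes outside $I$ and satisfies $p(\tau)H(\tau) = 0$.

The next two lemmas say that each row either can be made positive by a solution
or is held down by a dependency.
They are a form of the elimination procedure of Wang and Tan~\cite[Sect.~3.1]{WT26};
we give short proofs.
For $c \in [0,\infty]$ and a side of $c$,
we order the field $\R(\tau)$ by the signs of its elements near $c$ on that side.

\begin{lemma}[Intervals]\label{lem:intervals}
There are numbers $0 = c_0 < c_1 < \ldots < c_N$ with the following property.
Let $T$ be one of the intervals $(c_{l-1}, c_l)$ or $[c_N, \infty)$,
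and let $I$ be a set of rows.
Then there are a set $J \subseteq I$ and a dependency $p$ on $J$ such that
\begin{enumerate}
\item[(a)] $p_i(\tau) > 0$ for all $i \in J$ and $\tau \in T$,
\item[(b)] for each $\tau \in T$, some solution on $I$ with no base other than $1/\tau$
is positive on $I \setminus J$.
\end{enumerate}
The property is preserved when further numbers $c_l$ are added.
\end{lemma}
\begin{proof}
Fix $c \in [0,\infty]$ and a side of $c$.
Apply Tucker's theorem to $H_I$ over $\R(\tau)$,
and clear denominators by multiplying with a square.
Let $J$ be the support of $p$.
Near $c$ on the chosen side, (a) holds and the sequence $\tau^{-t}\vec v(\tau)$ satisfies (b).
There are only finitely many $I$.
So each $c$ lies in an interval, open in $[0,\infty]$,
on whose parts to the left and to the right of $c$ the claim holds for all $I$.
Finitely many of these intervals cover $[0,\infty]$.
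Take their points $c$ and their endpoints, as far as these are finite,
together with $0$ and one larger number.
\qed
\end{proof}

\begin{lemma}[Endpoints]\label{lem:endpoints}
For $c > 0$ and a set of rows $I$, there is a dependency $p$ on $I$ such that,
with $J := \{i \mid p_i(c) > 0\}$,
\begin{enumerate}
\item[(a)] $p(\tau) \geq 0$ for all $\tau < c$ sufficiently close to $c$,
\item[(b)] some solution on $I$ with no base other than $1/c$ is positive on $I \setminus J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order $\R(\tau)$ by the left side of $c$.
For $i \in I$, consider the linear program over $\R(\tau)$
that maximizes $H_i\vec v$ subject to $H_I\vec v \geq -\vec 1$.
It is feasible.

Suppose first that $H_i\vec v$ has a pole at $c$ for some feasible $\vec v$.
Put $\vec z_t := \Res_{\zeta = 1/c} \zeta^t\,\vec v(1/\zeta)$.
This is a geometric sequence with no base other than $1/c$, and
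\[
A\vec z_t + B\vec z_{t+1} = \Res_{\zeta = 1/c} \zeta^{t+1}\,H(1/\zeta)\,\vec v(1/\zeta).
\]
In a row of $I$ without a pole, the residue is zero.
In a row of $I$ with a pole, the leading Laurent coefficient at $\zeta = 1/c$ is positive,
because the row is at least $-1$ just to the right of $1/c$.
The residue is then eventually positive.
So we have a solution on $I$ that is positive on $\{i\}$.

Otherwise the objective is bounded by $1/(c-\tau)$.
So it attains its maximum, and the maximum has no pole at $c$.
By duality there is a row $u \geq 0$ with $uH_I = -H_i$
whose entries sum to this maximum.
Hence no entry of $u$ has a pole at $c$.
Add $1$ to the $i$-th entry of $u$,
and multiply by the square of a common denominator that does not vanish at $c$.
This gives a dependency that satisfies (a) and whose $i$-th entry is positive at $c$.

Finally, add up the solutions from the first case
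and the dependencies from the second case.
\qed
\end{proof}

\subsection{Truncations}
\label{ssec:truncations}

\begin{definition}[Truncation]
Let $\F$ be a finite set of linear forms and $K > 0$.
A vector $\vec a$ is an \emph{$(\F,K)$-truncation} of $\vec u$ iff
\[
\ell\vec a \geq \min\{\ell\vec u, K\} \quad\text{for all } \ell \in \F \cup -\F.
\]
\end{definition}

So a truncation preserves the values $\ell\vec u \in [-K,K]$.
It may reduce larger absolute values, but not below $K$.
Enlarging $\F$ or $K$ only makes the condition stronger.
For $\ell \in \F$ and the remainder $\vec b := \vec u - \vec a$ we have
\begin{equation}\label{eq:remainder}
\ell\vec a < K \;\Longrightarrow\; \ell\vec b \leq 0,
\qquad\qquad
|\ell\vec a| < K \;\Longrightarrow\; \ell\vec b = 0.
\end{equation}

\begin{lemma}[Bounded Truncations]\label{lem:bounded}
Let $X$ be any subset of a finite-dimensional space $V$,
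and let $\F$, $K$, and $\eta > 0$ be given.
There is a finite set $X_0 \subseteq X$ such that every $\vec u \in X$
has an $(\F,K)$-truncation in $V$ within distance $\eta$ of $X_0$.
\end{lemma}
\begin{proof}
Otherwise there are $\vec u_1, \vec u_2, \ldots \in X$ such that for $i < k$
no truncation of $\vec u_k$ in $V$ is within distance $\eta$ of $\vec u_i$.
Passing to a subsequence, we assume that $\ell\vec u_k$ converges in $[-\infty,\infty]$
for each $\ell \in \F \cup -\F$.
Let $\pi\colon V \to V$ be a linear projection
whose kernel is the common kernel of the forms with a finite limit.
Then $\pi\vec u_k$ converges.
For $i < k$ put $\vec a := \vec u_i + \pi(\vec u_k - \vec u_i)$.

If $\ell$ has a finite limit, then $\ell\vec a = \ell\vec u_k$.
Fix $i$ so large that, for all $k > i$, we have $|\vec a - \vec u_i| \leq \eta$
and $\ell\vec a \geq K$ for every $\ell$ with limit $+\infty$.
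For large $k$ we also have $\ell\vec a \geq \ell\vec u_k$ for every $\ell$ with limit $-\infty$.
So $\vec a$ is a truncation of $\vec u_k$, a contradiction.
\qed
\end{proof}

Let $D_I$ be the real span of all values $q(\tau)$ of dependencies $q$ on $I$.
The coefficients of a dependency, in any polynomial basis, span the same space as its values.
We fix finitely many dependencies on $I$ whose coefficients span $D_I$
and call them the \emph{generators for $I$}.
We write
\[
\vec z \equiv_I \tilde{\vec z}
\quad:\Longleftrightarrow\quad
dA\vec z = dA\tilde{\vec z} \text{ for all } d \in D_I.
\]
In this case $d\,\vec s(\vec z,\vec z') = d\,\vec s(\tilde{\vec z},\vec z')$
for all $d \in D_I$ and all $\vec z'$.
If $J \subseteq I$, then $\equiv_I$ implies $\equiv_J$.

In the next three lemmas, $(\vec z,\vec z')$ is an arbitrary pair with
$\vec s := \vec s(\vec z,\vec z') \geq \vec 0$.
The forms and constants that they provide do not depend on this pair.
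The first two lemmas allow us to replace a truncation by the vector that was truncated.

\begin{lemma}[Crossing an Interval]\label{lem:cross-interval}
Let $0 \leq \theta' < \theta$, and let $p$ be a dependency on $J$
with $p_i > 0$ on $(\theta',\theta]$ for all $i \in J$.
For every $R$ there are $\F$ and $K$ such that the following holds.
If $\vec a$ is an $(\F,K)$-truncation of $(\theta-\theta')\vec z'$ and $|\vec r| \leq R$, then
\[
\vec z \equiv_J \theta'\vec z' + \vec a + \vec r
\quad\Longrightarrow\quad
\vec z \equiv_J \theta\vec z' + \vec r.
\]
\end{lemma}
\begin{proof}
Put $\nu := \theta - \theta'$ and $\vec b := \nu\vec z' - \vec a$.
We have to show $\vec b \equiv_J \vec 0$.
Write a dependency $q$ on $J$ as
$q(\tau) = \sum_{k=0}^e q_k(\tau-\theta')^{e-k}(\theta-\tau)^k$,
and put $\ell_k := q_kH(\theta')$ and $\ell_{-1} := 0$.
Since $\nu H(\tau) = (\tau-\theta')H(\theta) + (\theta-\tau)H(\theta')$,
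comparing coefficients in $qH = 0$ gives $q_kH(\theta) = -\ell_{k-1}$ and $\ell_e = 0$.
Moreover,
\[
\nu\,\vec s(\theta'\vec z' + \vec a + \vec r, \vec z')
= H(\theta)\vec a + H(\theta')\vec b + \nu A\vec r.
\]
The premise therefore gives
\begin{equation}\label{eq:chain}
\nu q_k\vec s = \ell_k\vec b - \ell_{k-1}\vec a + \nu q_kA\vec r
\qquad (0 \leq k \leq e).
\end{equation}
Let $\F$ consist of the forms $\ell_k$ that belong to $p$ and to the generators for $J$.
For $p$ we take $e$ so large that all coefficients are nonnegative, by P\'olya's theorem.
Below, $O(1)$ denotes bounds that may depend on $R$ but not on $K$,
and we choose $K$ larger than all of them.

First take $q = p$, so that the left side of \eqref{eq:chain} is nonnegative.
If $\ell_k\vec b \leq 0$, then $\ell_{k-1}\vec a \leq O(1)$,
and \eqref{eq:remainder} gives $\ell_{k-1}\vec b \leq 0$.
Starting from $\ell_e = 0$ we reach $\ell_0\vec b \leq 0$.
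Then \eqref{eq:chain} gives $q_0\vec s \leq O(1)$.
The row $q_0 = \nu^{-e}p(\theta)$ is positive on $J$.
Hence $0 \leq s_i \leq O(1)$ for all $i \in J$.

Now let $q$ be a generator for $J$.
The left side of \eqref{eq:chain} is then bounded in absolute value by $O(1)$.
If $\ell_k\vec b = 0$, then $|\ell_{k-1}\vec a| \leq O(1)$,
and \eqref{eq:remainder} gives $\ell_{k-1}\vec b = 0$.
So all $\ell_k$ vanish on $\vec b$.
Since $\nu A = H(\theta) - H(\theta')$, we have $\nu q_kA = -\ell_{k-1} - \ell_k$,
and thus $q_kA\vec b = 0$ for all $k$.
\qed
\end{proof}

\begin{lemma}[Crossing an Endpoint]\label{lem:cross-endpoint}
Let $c$, $I$, $p$, and $J$ be as in Lemma~\ref{lem:endpoints}.
There is a set $\F$ such that, for every $R$,
the following holds for all sufficiently small $\varepsilon > 0$.
If $\vec a$ is an $(\F,1)$-truncation of $\varepsilon\vec z'$ and $|\vec a + \vec r| \leq R$, then
\[
\vec z \equiv_I (c-\varepsilon)\vec z' + \vec a + \vec r
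\quad\Longrightarrow\quad
\vec z \equiv_J c\vec z' + \vec r.
\]
\end{lemma}
\begin{proof}
Put $\theta := c - \varepsilon$.
Here $O(1)$ denotes bounds that may depend on $R$ but are uniform for small $\varepsilon$.
Since $p(\theta)H(\theta) = 0$, the premise gives
$p(\theta)\vec s = p(\theta)A(\vec a + \vec r) = O(1)$.
The row $p(\theta)$ is nonnegative, and its entries in $J$ are bounded away from zero.
Hence $s_i = O(1)$ for $i \in J$.

For each generator $q(\tau) = \sum_{k=0}^e q_k\tau^k$ for $J$,
put $\ell_k := q_kA$ and $\ell_{-1} := 0$.
Let $\F$ consist of all these forms.
From $qH = 0$ we get $q_kB = -\ell_{k-1}$ and $\ell_e = 0$.
So the premise gives
\[
\theta\,\ell_k\vec z' - \ell_{k-1}\vec z' = q_k\vec s - \ell_k(\vec a + \vec r) = O(1).
\]
By downward induction, $\ell_k\vec z' = O(1)$ for all $k$.
For small $\varepsilon$ we thus have $|\ell_k(\varepsilon\vec z')| \leq 1$,
and a truncation preserves these values.
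This means $\vec a \equiv_J \varepsilon\vec z'$.
\qed
\end{proof}

A \emph{cell} of $\F$ is a maximal nonempty set on which each form in $\F$ has a constant sign.
We write $\sigma(\vec u)$ for the cell of $\vec u$, and $\bar\sigma(\vec u)$ for its closure.

\begin{lemma}[The Last Interval]\label{lem:last}
Let $p$ be a dependency on $J$ with $p_i > 0$ on $[c,\infty)$ for all $i \in J$.
There is a set $\F$ such that
$\vec r \in \bar\sigma(\vec z')$ and $\vec z \equiv_J c\vec z' + \vec r$
imply $s_i = 0$ for all $i \in J$.
\end{lemma}
\begin{proof}
Multiply $p$ by a power of $1 + \tau - c$.
By P\'olya's theorem this gives a dependency $\sum_{k=0}^e q_k(\tau-c)^k$
with all $q_k \geq 0$ and with $q_0$ positive on $J$.
Put $\ell_k := q_kA$ and $\ell_{-1} := 0$, and let $\F$ consist of these forms.
Then $q_kH(c) = -\ell_{k-1}$ and $\ell_e = 0$, so
\[
0 \leq q_k\vec s = \ell_k\vec r - \ell_{k-1}\vec z'.
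\]
If $\ell_k\vec r \leq 0$, then $\ell_{k-1}\vec z' \leq 0$,
and hence $\ell_{k-1}\vec r \leq 0$ because $\vec r \in \bar\sigma(\vec z')$.
Starting from $\ell_e = 0$ we reach $q_0\vec s = \ell_0\vec r \leq 0$.
\qed
\end{proof}

\subsection{Compression}
\label{ssec:compression}

\begin{lemma}[Compression]\label{lem:compression}
Let $L$ be a linear loop program, let $W \subseteq \R^n$ be nonempty and convex or semilinear,
and put $C := \{h(\vec x,1) \mid h > 0,\ \vec x \in W\}$.
There are a finite union of polytopes $Q \subseteq C$
and a continuous map $\psi\colon C \to Q$ such that
\begin{enumerate}
\item[(a)] as a map into $C$, $\psi$ is homotopic to the identity,
\item[(b)] if $\vec z' \in C$ and $(\psi(\vec z'),\vec z')$ satisfies
the homogenization of a path of $L$, then this path has a geometric execution.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Part 1.}
We start by sorting the rows of each path.
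Choose $c_0 < \ldots < c_N$, with $N \geq 1$,
so that Lemma~\ref{lem:intervals} holds for all paths at once.
For each path, let $I_0$ be the set of all rows.
Apply Lemmas~\ref{lem:intervals} and~\ref{lem:endpoints} in turn at
\[
(c_0,c_1),\quad c_1,\quad (c_1,c_2),\quad c_2,\quad \ldots,\quad c_N,\quad [c_N,\infty).
\]
In step $j$ we use $I = I_{j-1}$ and put $I_j := J$.
This gives $I_0 \supseteq I_1 \supseteq \ldots \supseteq I_{2N+1}$.

Step $j$ also provides a solution on $I_{j-1}$ that is positive on $I_{j-1} \setminus I_j$.
Taking $\tau > c_N$ in the last step, we make the bases of these solutions strictly decreasing.
Consider the sum of the solutions.
In a row of $I_{j-1} \setminus I_j$, the earlier summands have eventually nonnegative slack,
and the positive slack of the $j$-th summand dominates all later ones.
In a row of $I_{2N+1}$, all summands have eventually nonnegative slack.
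So if $I_{2N+1}$ contains no strict row, a tail of the sum is a geometric execution.
For (b) it therefore suffices that, for every path,
\begin{equation}\label{eq:goal}
\vec s(\psi(\vec z'),\vec z') \geq \vec 0
\quad\Longrightarrow\quad
s_i(\psi(\vec z'),\vec z') = 0 \text{ for all } i \in I_{2N+1}.
\end{equation}

\smallskip\noindent\emph{Part 2.}
Next we fix the cells.
Let $\F_0$ contain the forms that Lemma~\ref{lem:last} provides for step $2N+1$ of each path.
We also want $C \cap \bar\sigma$ to be convex for every cell $\sigma$ of $\F_0$.
This is automatic if $W$ is convex.

If $W$ is semilinear, then $C$ is a union of cells of some finite set $\F'$.
Add to $\F_0$ all $\ell$ and $\ell \pm \ell'$ with $\ell, \ell' \in \F'$.
On $\bar\sigma$ each form in $\F'$ then has a fixed weak sign,
and the absolute values of these forms are weakly sorted in a fixed order.
So for $\vec u, \vec v \in \bar\sigma$,
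the sets of forms in $\F'$ that do not vanish at $\vec u$ and at $\vec v$ are nested.
The open segment from $\vec u$ to $\vec v$ thus lies in the $\F'$-cell of one of its endpoints.
Hence $C \cap \bar\sigma$ is convex.

From now on $\sigma$ ranges over the cells of $\F_0$ that meet $C$.
The set $C_\sigma := C \cap \sigma$ is convex and closed under positive scaling,
and hence closed under addition.
Let $V_\sigma$ be its linear span, and let $\mathcal{B}_\sigma$ be the closed unit ball of $V_\sigma$,
which is a polytope.
Choose $\vec r_\sigma$ in the relative interior of $C_\sigma$ with $|\vec r_\sigma| \leq 1$.
Then choose $\eta > 0$ with
$\vec r_\sigma + 2N\eta\,\mathcal{B}_\sigma \subseteq C_\sigma$ for all $\sigma$.

\smallskip\noindent\emph{Part 3.}
We now choose numbers $0 = \theta_0 < \ldots < \theta_{2N}$ with $\theta_{2l} = c_l$,
and one truncation for each gap between them.
The order of the choices matters.
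Put $R_{2N} := 1$, and do the following for $j = 2N, \ldots, 1$.
\begin{enumerate}
\item
If $j$ is even, let $\F_j$ contain the forms of Lemma~\ref{lem:cross-endpoint}
for step $j$ of each path, and put $K_j := 1$.
If $j$ is odd, choose $\F_j$ and $K_j$ so that Lemma~\ref{lem:cross-interval} holds
for step $j$ of each path, with the interval $(\theta_{j-1},\theta_j]$ and the bound $R_j$.
\item
Apply Lemma~\ref{lem:bounded} to each $C_\sigma \subseteq V_\sigma$ with $\F_j$, $K_j$, and $\eta$.
This gives finite sets $X_{j,\sigma} \subseteq C_\sigma$.
Let $M_j$ be $\eta$ plus the largest norm of their elements,
and put $R_{j-1} := R_j + M_j$.
\item
If $j = 2l$, choose $0 < \varepsilon < c_l - c_{l-1}$ so small that
Lemma~\ref{lem:cross-endpoint} holds for step $j$ of each path with the bound $R_{j-1}$.
Put $\theta_{j-1} := c_l - \varepsilon$.
\end{enumerate}
For odd $j$, the number $\theta_j$ has been fixed in the preceding round,
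so no choice depends on a later one.

\smallskip\noindent\emph{Part 4.}
In this part we define $\psi$.
The polytope
\[
Q_\sigma^0 := \vec r_\sigma + 2N\eta\,\mathcal{B}_\sigma + \sum_{j=1}^{2N} \conv X_{j,\sigma}
\]
lies in $C_\sigma$.
Let $Q_\sigma$ be the convex hull of all $Q_{\sigma'}^0$ with $\sigma' \subseteq \bar\sigma$.
Then $Q_\sigma \subseteq C \cap \bar\sigma$,
and $\sigma' \subseteq \bar\sigma$ implies $Q_{\sigma'} \subseteq Q_\sigma$.
Let $Q$ be the union of the $Q_\sigma$.

Let $\Phi_\sigma(\vec z')$ be the set of tuples $(\vec r, \vec a_1, \ldots, \vec a_{2N})$ such that
\begin{itemize}
\item $\vec r \in \bar\sigma$ and $|\vec r| \leq 1$,
\item $\vec a_j$ is an $(\F_j,K_j)$-truncation of $(\theta_j - \theta_{j-1})\vec z'$
and $|\vec a_j| \leq M_j$, for each $j$,
\item $\vec r + \sum_j \vec a_j \in Q_\sigma$.
\end{itemize}
For fixed $\sigma$ this is a system of non-strict linear inequalities.
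Its matrix is constant, and its right-hand side is continuous in $\vec z'$.
For $\vec z' \in C$ put $\Phi(\vec z') := \Phi_{\sigma(\vec z')}(\vec z')$.
This set is nonempty: take $\vec r = \vec r_{\sigma(\vec z')}$ and the truncations
from Lemma~\ref{lem:bounded}.

We check the hypothesis of Michael's theorem.
Let $\vec z_k' \to \vec z'$ in $C$ and $\varphi \in \Phi(\vec z')$.
There are finitely many cells, so we may assume that all $\vec z_k'$ lie in one cell $\sigma$.
Then $\sigma(\vec z') \subseteq \bar\sigma$, and so $\varphi \in \Phi_\sigma(\vec z')$.
Thus $\varphi$ violates the inequalities of the nonempty sets
$\Phi_\sigma(\vec z_k') = \Phi(\vec z_k')$ by amounts that tend to zero.
By Hoffman's bound, its distance to these sets tends to zero.

So $\Phi$ has a continuous selection, and we define
$\psi(\vec z') := \vec r + \sum_j \vec a_j$ for the selected tuple.
Both $\vec z'$ and $\psi(\vec z')$ lie in the convex set $C \cap \bar\sigma(\vec z')$.
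The straight-line homotopy therefore proves (a).

\smallskip\noindent\emph{Part 5.}
It remains to verify \eqref{eq:goal}.
Let $\vec z := \psi(\vec z')$, and suppose that $\vec s(\vec z,\vec z') \geq \vec 0$ for some path.
Put $\vec r_j := \vec r + \sum_{i>j}\vec a_i$, so that $|\vec r_j| \leq R_j$.
We claim that
\[
\vec z \equiv_{I_j} \theta_j\vec z' + \vec r_j \qquad (0 \leq j \leq 2N).
\]
For $j = 0$ the two sides are equal.
Since $\vec r_{j-1} = \vec a_j + \vec r_j$,
the step from $j-1$ to $j$ is Lemma~\ref{lem:cross-interval} for odd $j$
and Lemma~\ref{lem:cross-endpoint} for even $j$.
For $j = 2N$ we obtain $\vec z \equiv_{I_{2N}} c_N\vec z' + \vec r$
with $\vec r \in \bar\sigma(\vec z')$.
Now Lemma~\ref{lem:last} gives \eqref{eq:goal}.
\qed
\end{proof}

\subsection{Fixed Points}
\label{ssec:fixed-points}

\begin{lemma}[Local Strategies]\label{lem:local}
Let $W$ be a nonempty convex set.
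Suppose that for every polytope $W_0 \subseteq W$ there is a continuous map $f\colon W_0 \to W$
whose graph lies in $\loopt$.
Then some path of $L$ has a geometric execution.
\end{lemma}
\begin{proof}
Take $C$, $Q$, and $\psi$ from Lemma~\ref{lem:compression}.
The polytope $\conv Q$ lies in $C$.
Dividing its points by their last coordinate gives a polytope $W_0 \subseteq W$.
Take $f$ for $W_0$, and put $\hat f(h\vec x,h) := (hf(\vec x),h)$.
By Brouwer's theorem, $\psi \circ \hat f$ has a fixed point $\vec z \in \conv Q$.
For $\vec z' := \hat f(\vec z)$, the pair $(\psi(\vec z'),\vec z') = (\vec z,\hat f(\vec z))$
satisfies the homogenization of some path.
Now apply Lemma~\ref{lem:compression}(b).
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:completeness}]
By Proposition~\ref{prop:size} it suffices to find a path with a geometric execution.
In case (i) this is Lemma~\ref{lem:local}.

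\smallskip\noindent\emph{Case (ii).}
Let $f$ be the strategy on $W$.
Take $C$, $Q$, and $\psi$ from Lemma~\ref{lem:compression},
define $\hat f\colon C \to C$ as above, and let $\iota\colon Q \to C$ be the inclusion.
The trace of a product does not change under a cyclic permutation of the factors,
the map $\iota\psi$ is homotopic to the identity,
and $C$ is homeomorphic to $W \times (0,\infty)$.
Hence
\[
\Lambda(\psi\hat f\iota) = \Lambda(\iota\psi\hat f) = \Lambda(\hat f) = \Lambda(f) \neq 0.
\]
So $\psi\hat f$ has a fixed point in $Q$, and we conclude as in Lemma~\ref{lem:local}.

\smallskip\noindent\emph{Case (iii).}
Let $W$ be a convex recurrence set, $W_0 \subseteq W$ a polytope, and $\varepsilon > 0$.
Following Cellina~\cite{Cellina69}, we first construct a continuous map $f\colon W_0 \to W$
whose graph lies within distance $\varepsilon$ of $\loopt$.

Each $\vec x \in W_0$ has a radius $0 < \rho \leq \varepsilon$ such that
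every successor of a state within distance $2\rho$ of $\vec x$
is within distance $\varepsilon$ of a successor of $\vec x$.
Indeed, the domain of a closed path is closed,
so a path that is not enabled at $\vec x$ is not enabled nearby.
For the other paths we use Hoffman's bound.
Cover $W_0$ by finitely many open balls with centers $\vec x_i$ and such radii $\rho_i$.
Choose successors $\vec x_i' \in W$ of the centers
and a partition of unity $(\chi_i)$ subordinate to the balls.
Put $f(\vec x) := \sum_i \chi_i(\vec x)\vec x_i'$, which lies in $W$.
Given $\vec x$, let $\rho_j$ be the largest radius with $\chi_j(\vec x) > 0$.
Every center $\vec x_i$ with $\chi_i(\vec x) > 0$ is within distance $2\rho_j$ of $\vec x_j$.
So $\vec x_i'$ is within distance $\varepsilon$ of the set of successors of $\vec x_j$.
That set is convex, so the same holds for $f(\vec x)$.
Since $|\vec x - \vec x_j| < \varepsilon$, the map $f$ is as required.

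Now add a variable $\delta$ to the program, and replace each path by
\[
G\vec x + G'\vec x' + \vec g + \delta\vec 1 \geq \vec 0 \;\land\; \delta' = \delta/2.
\]
On a polytope in $W \times (0,\infty)$, the variable $\delta$ is bounded away from zero.
So for small $\varepsilon$, the graph of $(\vec x,\delta) \mapsto (f(\vec x),\delta/2)$
on this polytope lies in the new relation.
By Lemma~\ref{lem:local}, one of the new paths has a geometric execution $(\vec x_t,\delta_t)$,
and $\delta_t \to 0$.
Delete from $(\vec x_t)$ the terms with bases less than $1$.
By $(\ast)$, a tail of the result is an execution of the original path.

\smallskip\noindent\emph{Case (iv).}
The states from which an execution starts form a convex recurrence set $W$.
Triangulate a polytope $W_0 \subseteq W$, choose a successor in $W$ for each vertex,
and interpolate affinely on each simplex.
The graph of this map lies in the convex set $\loopt$.
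So Lemma~\ref{lem:local} applies.

\smallskip\noindent\emph{The converse.}
A path with a GNTA of either kind is nonterminating by Proposition~\ref{prop:soundness}.
By case (iv), applied to this path alone, it has a geometric execution.
Propositions~\ref{prop:size} and~\ref{prop:soundness} give an affine strategy
on a nonempty convex semilinear set.
Its Lefschetz number is $1$.
\qed
\end{proof}

\begin{example}[The Size Bound is Optimal]
Consider the path $x_1' = x_1 + 1$ and $x_i' = x_i + x_{i-1}$ for $1 < i \leq n$.
On every execution, $x_n$ is a polynomial of degree $n$ in $t$.
For the execution given by a GNTA of size $k$, of either kind,
the sequence $(\vec x_t,1)$ satisfies a linear recurrence of order $k+1$.
Hence $k \geq n$.
\qed
\end{example}

\begin{example}[The Hypotheses are Needed]
Figure~\ref{fig:intro}(b) shows that continuity cannot be dropped from (i) or (ii),
and that closedness cannot be dropped from (iii).
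If both branches are enabled at $a = 1$, the program becomes closed,
and only the state $a = 1$ has a nonconvex set of successors.
So that hypothesis of (iii) is needed too.
The strategy in Figure~\ref{fig:intro}(c) has Lefschetz number $0$.

Finally, (ii) fails for sets that are not semilinear, even contractible ones.
Take the guard $\max\{|a|,|b|\} \geq 1$ and the update $(a,b) := (a-b,a+b)$.
The spiral $\{2(1+\mathrm{i})^u \mid u \geq 0\}$ in $\mathbb{C} = \R^2$
is a contractible recurrence set.
But the update has no real eigenvalue, so there is no geometric execution.
\qed
\end{example}

\begin{example}[The Execution May Leave $W$]
The path $b' = b + 1$, with $a'$ unconstrained,
has the convex recurrence set $a \geq \exp(b^2)$.
This set contains no geometric execution.
If $W$ is semilinear, we can add it to the guard,
and the theorem then gives an execution inside $W$.
\qed
\end{example}


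\section{Consequences}
\label{sec:consequences}

A map is \emph{piecewise affine} iff its domain is a finite union of closed polyhedra,
its \emph{pieces}, and it is affine on each of them.
Such a map is continuous, and its graph is a closed linear loop program.

\begin{corollary}[Piecewise Affine Maps]\label{cor:pwa}
Let $f$ be a piecewise affine map that sends some nonempty convex subset of $\R^n$ into itself.
Then one piece contains a set
$\vec x + \R_{\geq 0}\vec y_1 + \ldots + \R_{\geq 0}\vec y_k$ with $k \leq n$
that $f$ sends into itself.
This holds in particular for every piecewise affine map $f\colon \R^n \to \R^n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:completeness}(i),
and take the recurrence set from the proof of Proposition~\ref{prop:soundness}.
\qed
\end{proof}

Suppose that $f\colon \R^n \to \R^n$ is also nonexpansive.
Then the increments of an orbit are bounded.
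For the orbit constructed in Part~3 of Proposition~\ref{prop:size}
they have only bases $\lambda \geq 1$, so they are constant.
This recovers Kohlberg's theorem on invariant half-lines~\cite{Kohlberg80}.

Programs like the one in Figure~\ref{fig:intro}(c) can be handled by unrolling.

\begin{corollary}[Unrolling]
Let $L$ have a continuous strategy $f$ on a nonempty semilinear set
whose rational homology vanishes in odd degrees and has total dimension $\beta$.
Then some composition of at most $\beta$ paths of $L$
has a homogeneous GNTA of size at most $n$.
\end{corollary}
\begin{proof}
The number $\Lambda(f^k)$ is the sum of the $k$-th powers of the $\beta$ eigenvalues of $f$ on homology.
One of them, in degree $0$, equals $1$.
By Newton's identities, $\Lambda(f^k) \neq 0$ for some $1 \leq k \leq \beta$.
A composition of paths is a path, by Fourier--Motzkin elimination.
So Theorem~\ref{thm:completeness}(ii) applies to the $k$-fold composition of $L$.
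\qed
\end{proof}

\begin{corollary}[Decidability]\label{cor:decidability}
For linear loop programs with rational coefficients,
conditions (i) and (ii) of Theorem~\ref{thm:completeness} are decidable.
The existence of a convex recurrence set is decidable
for programs whose transition relation is the graph of a continuous map,
and for closed programs in which the successors of each state form a convex set.
For closed programs, (i) and (ii) are NP-complete,
and so is the existence of a convex recurrence set in the latter class.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:completeness}, each of these properties holds iff
some path has a homogeneous GNTA of size at most $n$.
This is an existential sentence over the reals.
By case (iv), it holds iff some path is nonterminating on its own.
For a closed rational path, nontermination over the reals is
in NP~\cite[Thm.~1]{WT26} and NP-complete~\cite[Thm.~1]{ZZG26}.
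\qed
\end{proof}

In contrast, termination itself is undecidable for continuous piecewise affine updates
with the guard $\vec x \neq \vec 0$;
this is the mortality problem of~\cite{BBKT01}.


\section{Related Work}
\label{sec:related-work}

The closest results concern loops with a single path.
For affine updates, termination over the reals was decided by
Tiwari~\cite{Tiwari04} and Braverman~\cite{Braverman06}.
Leike and Heizmann~\cite{LH18} introduced GNTAs and proved the completeness theorem
that we generalize.
Guilmant et al.~\cite{GLOW24} found linear witnesses for nondeterministic loops with two variables.
Karimov, Ouaknine, and Worrell~\cite{KOW26} proved that every nonterminating closed path
has a geometric execution and a recurrent translated cone with at most $n$ generators.
Up to the normal form of the witness, this is Theorem~\ref{thm:completeness}(iv)
for one closed path, and we claim no novelty for that case.
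Wang and Tan~\cite{WT26} and Zhao, Zhao, and Gan~\cite{ZZG26} determined the complexity.
The latter also prove that a polyhedral loop covered by finitely many
terminating rational polyhedra terminates, which is close to case (iv) for several paths.
All of these works assume a convex transition relation.

We take the elimination of rows in Section~\ref{ssec:dependencies} from Wang and Tan.
They use it to bound the growth of a given execution.
We use it, through the compression, to analyze a single transition.
The chains of forms $\ell_k$ in Section~\ref{ssec:truncations}
resemble the nested ranking functions of~\cite{LH15}.

For programs with several paths, recurrence sets are usually synthesized
from templates of a fixed shape~\cite{GHMRX08}; see the survey~\cite{BGOW26}.
For the programs in Corollary~\ref{cor:decidability},
no convex template proves more than a search for GNTAs of size at most $n$ on the individual paths.
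The situation is different for polyhedral inductive invariants,
which have to contain given initial states:
their existence is undecidable~\cite{Monniaux26}.

There are also fixed point theorems for noncompact sets.
Kohlberg's theorem~\cite{Kohlberg80} is the nonexpansive case of Corollary~\ref{cor:pwa}.
Brumfiel~\cite{Brumfiel92} proved a Lefschetz theorem for semialgebraic maps
that gives a fixed point in the real spectrum.
Such a point need not come from an execution,
since it does not force larger components to grow at least as fast as smaller ones.
We are not aware of an earlier version of cases (i)--(iii) or of Corollary~\ref{cor:pwa}.


\section{Conclusion}
\label{sec:conclusion}

We characterized the linear loop programs in which some path has a GNTA.
They are exactly the programs with a continuous strategy on a convex set,
and exactly those with a continuous strategy of nonzero Lefschetz number on a semilinear set.
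Size $n$ always suffices, and this bound is optimal.
For continuous piecewise affine updates,
a single path therefore accounts for every nontermination proof by a convex recurrence set.

Our results concern real variables and programs without a stem.
A stem can exclude all geometric executions:
consider the guard $|a| \leq 1$ and the update $a := -a$, started at $a = 1$.
We have not implemented the homogeneous form of GNTAs.


\appendix

\section{List of Notation}
\label{app:notation}

\begin{tabular}{ll}
$L$, $\loopt$ & a linear loop program and the union of its paths \\
$\vec x$, $\vec z$ & a state in $\R^n$ and a homogeneous state in $\R^{n+1}$ \\
$\vec s$ & the slack vector $A\vec z + B\vec z'$ of a homogenized path \\
$H(\tau)$ & the matrix $\tau A + B$ \\
$I$, $J$ & sets of rows \\
$p$, $q$ & dependencies \\
$\equiv_I$ & equality under all forms $q(\tau)A$ with $q$ a dependency on $I$ \\
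$\F$, $\sigma$ & a finite set of linear forms and one of its cells \\
$\vec a$, $K$ & a truncation and its threshold \\
$W$, $C$ & a set of states and the cone over it \\
$\psi$, $Q$ & the compression and its compact target \\
$\Lambda(f)$ & the Lefschetz number of $f$
\end{tabular}

\end{document}
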